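\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Entropy production in anharmonic chains under periodic temperature drivings of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy production of a ring of $N$ Brownian particles joined by anharmonic bonds is obtained for a bath temperature $T(\omega t)$ of arbitrary shape and amplitude. Starting from the Fokker-Planck-Kramers equation, with no closure or linearization, we prove that in the periodic state it is asymptotic to $AN\omega^{3/2}$ when $\omega\to0$ and $N\sqrt\omega$ tends to a positive or infinite limit. The coefficient $A$ is explicit and depends on the interaction only through the equilibrium variance of one bond. It is positive for every nonconstant driving, so the $\omega^2$ law of slow driving fails for long chains. The bonds need be neither convex nor weakly anharmonic. For weak drivings the Onsager coefficient is found in closed form, including its dependence on the size. Harmonic chains, solved for any $N$ and any periodic forces and temperatures, provide a check.
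\end{abstract}

\maketitle

\section{Introduction}

Stochastic thermodynamics assigns heat, work and entropy to fluctuating systems \cite{seifert,tome}. Its central quantity is the entropy production rate $\Pi$, which enters the balance
\begin{equation}
\frac{dS}{dt}=\Pi-\Phi
\label{bal}
\end{equation}
together with the entropy flux $\Phi$ delivered to the reservoirs. Under a periodic driving $S$ returns to its value after each cycle, and the period average $\oP=\overline\Phi$ measures how far the cycle is from reversible. Near equilibrium it is a quadratic form in the driving strengths, whose entries are Onsager coefficients \cite{brandner,proesmans}.

Explicit results for driven chains mostly concern harmonic forces. Akasaki, de Oliveira and Fiore \cite{aof} obtained $\oP$ for two and three particles under oscillating forces, and its linear regime for two particles under oscillating temperatures. They examined long chains for particular parameter values. A harmonic solid under uniform temperature modulation was solved in Ref.~\cite{oliveira}, and the quasistatic response of a boundary-driven harmonic chain in Ref.~\cite{gautama}. Periodically forced harmonic chains with velocity flips have been treated rigorously \cite{klo,kos}. All these works rely on closed equations for the second moments, which are lost once the bonds are anharmonic.

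For anharmonic chains, hydrodynamic limits establish the Clausius equality under quasistatic changes of the tension \cite{demasi}. They do not resolve the small dissipation left in a slow temperature cycle. In a finite system this dissipation is governed by a thermodynamic metric, and $\oP\propto\omega^2$ \cite{salamon,sivak}. Wei{\ss}, Hardt and Rosch \cite{weiss} argued from fluctuating hydrodynamics that a conserved density spoils this law in one dimension. Long Gaussian waves lag behind the driving, and the entropy produced in a ramp decays as the inverse square root of its duration. The same square-root law has been found exactly for a harmonic-chain engine \cite{engine}. To our knowledge it has not been derived from a nonlinear microscopic dynamics.

Here we give such a derivation, with the exact coefficient, for temperature drivings of any strength. The exponent and the picture of lagging modes are those of Ref.~\cite{weiss}. What is new is the proof that these modes account for the whole leading entropy production of an interacting, underdamped and possibly nonconvex chain. It holds in the true periodic state and covers both the thermodynamic limit and the finite-size crossover.

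The proof borrows several ideas. Entropy production is used to enforce local equilibrium, as in Refs.~\cite{gpv,bllo}. Information is passed from velocities to positions by the mixed test functions of hypocoercivity \cite{dms}, and single-bond functions are inverted by Stein's equation \cite{stein}. The outcome is a nonequilibrium version of the second-order Boltzmann-Gibbs principle \cite{gj}; nonequilibrium Gaussian fluctuations of overdamped chains go back to Ref.~\cite{cy}. The main difficulty is that rare large fluctuations could contribute to the energy at the order we need. We exclude them by showing that the Gaussian ones already exhaust the virial identity.

Section~\ref{fpk} fixes the framework and Sec.~\ref{harm} treats harmonic chains. The result for anharmonic chains is stated in Sec.~\ref{anh} and proved in Sec.~\ref{proof}, with supporting estimates in the appendices. Section~\ref{conc} concludes.

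\section{Fokker-Planck-Kramers equation}\label{fpk}

We take $N$ particles of unit mass, set $k_B=1$, and write
\begin{equation}
\dot x_i=v_i,\qquad \dot v_i=F_i+f_i^{ext}(t)-\gamma v_i+\mathcal F_i(t).
\end{equation}
The force $F_i$ derives from the potential energy. The Gaussian noises have covariance $2\gamma T_i(t)\delta_{ij}\delta(t-t')$, with $\gamma>0$. The probability density obeys
\begin{equation}
\frac{\partial P}{\partial t}=-\sum_i\Big[v_i\frac{\partial P}{\partial x_i}+(F_i+f_i^{ext})\frac{\partial P}{\partial v_i}-\gamma\frac{\partial (s_iP)}{\partial v_i}\Big],\qquad
s_i=v_i+T_i\frac{\partial\ln P}{\partial v_i}.
\end{equation}
The two terms in Eq.~(\ref{bal}) are \cite{tome}
\begin{equation}
\Pi=\gamma\sum_i\frac{\langle s_i^2\rangle}{T_i},\qquad
\Phi=\gamma\sum_i\frac{\langle v_i^2\rangle-T_i}{T_i}.
\label{piphi}
\end{equation}
All drivings have period $2\pi/\omega$, the system is in its periodic state, and an overbar denotes the average over one period. We shall also need the nonnegative function $d(z)=z-1-\ln z$.

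\section{Exact solution for harmonic chains}\label{harm}

Let $F=-\mathsf Kx$, with $\mathsf K$ symmetric and positive semidefinite. This includes the chains of Ref.~\cite{aof} with prescribed temperatures. Let the matrix $\mathsf G(t)$ solve $\ddot{\mathsf G}+\gamma\dot{\mathsf G}+\mathsf K\mathsf G=0$, with $\mathsf G(0)=0$ and $\dot{\mathsf G}(0)=1$. Then $v(t)=\int_0^\infty\dot{\mathsf G}(t')[f^{ext}+\mathcal F](t-t')\,dt'$, so
\[
\langle v_i^2\rangle-\langle v_i\rangle^2=\sum_j\int_0^\infty W_{ij}(t')T_j(t-t')\,dt',\qquad W_{ij}=2\gamma\dot{\mathsf G}_{ij}^2 .
\]
The kernel is symmetric. Integrating $d(\dot{\mathsf G}^2+\mathsf K\mathsf G^2)/dt=-2\gamma\dot{\mathsf G}^2$ gives $\sum_j\int W_{ij}=1$. Such stochastic kernels are familiar from Refs.~\cite{bll,lukk}. Equation~(\ref{piphi}) now yields, for every $N$ and all periodic drivings,
\begin{equation}
\oP=\gamma\sum_i\overline{\langle v_i\rangle^2/T_i}+\gamma\sum_{i,j}\int_0^\infty W_{ij}(t')\,\overline{d\big(T_j(t-t')/T_i(t)\big)}\,dt',
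\label{harmpi}
\end{equation}
where the logarithms sum to zero by symmetry.

For $T_i=T_0+a_i\cos\omega t$, the second term equals $\sum L_{ij}a_ia_j$ to second order, with
\[
L_{ij}=\frac{\gamma}{2T_0^2}\big[\delta_{ij}-\mathrm{Re}\,\hat W_{ij}(i\omega)\big].
\]
The Laplace transform $\hat W$ follows from the four linear equations for the products of two normal-mode responses and their derivatives. If $\mathsf K$ has eigenvalues $\lambda_n$ and orthonormal eigenvectors $e_n$, then, with $\zeta=z+\gamma$,
\begin{equation}
\hat W_{ij}(z)=\sum_{n,n'}\frac{2\gamma\zeta\,(z\zeta+\lambda_n+\lambda_{n'})\;e_{ni}e_{n'i}e_{nj}e_{n'j}}{(\lambda_n-\lambda_{n'})^2+2\zeta^2(\lambda_n+\lambda_{n'})+\zeta^2z(z+2\gamma)}.
\end{equation}
For a uniform modulation $a_i=a$ only the terms $n=n'$ survive, as in Ref.~\cite{oliveira}. On an infinite unpinned chain with spring constant $k$ they add up to
\begin{equation}
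\frac{\oP}{N}=\frac{\gamma a^2}{2T_0^2}\,\mathrm{Re}\Big[\frac z\zeta-\frac{\gamma z^2}{\zeta\sqrt y\sqrt{y+16k}}\Big]
\underset{\omega\to0}{\sim}\frac{a^2}{16T_0^2}\sqrt{\frac\gamma k}\;\omega^{3/2},
\label{harm32}
\end{equation}
where $z=i\omega$ and $y=z(z+2\gamma)$.

\section{Anharmonic chains}\label{anh}

\subsection{Oscillating temperatures}

Consider now a ring, $x_{N+1}=x_1$, with bond variables $r_i=x_{i+1}-x_i$ and potential energy $\sum_iV(r_i)$, where
\begin{equation}
V(r)=\tfrac12kr^2+U(r),\qquad k>0 .
\label{pot}
\end{equation}
We assume that $U$ is smooth and that each of $U',U'',\dots$ is bounded. Any smooth potential on a bounded interval, such as a Fermi-Pasta-Ulam or double-well potential, can be continued to one of this form. A uniform stretching of the ring is absorbed in $V$, so $\sum_ir_i=0$.

There are no external forces. All baths have the temperature $T(\theta)$, $\theta=\omega t$, where $T$ is any smooth, positive, $2\pi$-periodic function. The variables $(r,v)$ have a unique periodic state (Appendix~\ref{appA}).

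The answer involves only the equilibrium law of one bond,
\begin{equation}
\nu(dr)\propto e^{-[V(r)-pr]/T}dr,
\end{equation}
whose tension $p(T)$ is fixed by requiring zero mean. We write $\nu(g)$ for the average of $g$. The variance and the isothermal stiffness are
\[
\chi=\nu(r^2),\qquad K=T/\chi .
\]
For $q\ne0$, let $S_q(\theta)$ be the periodic solution of
\begin{equation}
\gamma\,\partial_\theta S_q=-2q^2K(S_q-\chi),
\label{Sq}
\end{equation}
and define
\begin{equation}
\sigma(q)=\tfrac12\,\overline{S_q\,\partial_\theta(1/\chi)}=\frac{q^2}{\gamma}\,\overline{K(S_q/\chi-1)} .
\label{sigma}
\end{equation}
For finite $\Lambda>0$, the symbol $\int_\Lambda$ stands for $\Lambda^{-1}$ times the sum over nonzero $q\in(2\pi/\Lambda)\mathbb Z$. For $\Lambda=\infty$ it stands for $\int dq/2\pi$.

Our main result is the following. \emph{If $\omega\to0$ and $N\sqrt\omega\to\Lambda\in(0,\infty]$, then}
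\begin{equation}
\frac{\oP}{N\omega^{3/2}}\longrightarrow A_\Lambda=\int_\Lambda\sigma(q).
\label{main}
\end{equation}
When $\Lambda=\infty$ no further relation between $N$ and $\omega$ is needed, so $N$ may be sent to infinity first.

To make $A_\Lambda$ explicit, introduce the clock $\tau(\theta)=\gamma^{-1}\int_0^\theta K\,d\theta'$ and regard $\chi$ as a periodic function of $\tau$. Then
\begin{equation}
S_q=\int_0^\infty2q^2e^{-2q^2y}\chi(\tau-y)\,dy .
\label{Sint}
\end{equation}
Since $\oint\ln[\chi(\tau-y)/\chi(\tau)]\,d\tau=0$, Eq.~(\ref{sigma}) becomes
\begin{equation}
\sigma(q)=\int_0^\infty2q^4e^{-2q^2y}\mathcal D(y)\,dy,\qquad
\mathcal D(y)=\frac1{2\pi}\oint d\Big(\frac{\chi(\tau-y)}{\chi(\tau)}\Big)d\tau .
\end{equation}
We have $0\le\mathcal D(y)\le C\min(y^2,1)$, and hence $0\le\sigma(q)\le C\min(q^2,q^{-2})$. Integration over $q$ gives
\begin{equation}
A_\infty=\frac{3}{16\sqrt{2\pi}}\int_0^\infty\frac{\mathcal D(y)}{y^{5/2}}\,dy
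=\sqrt{\frac{\gamma}{32\overline K}}\;\sum_{n\in\mathbb Z}(in)^{3/2}\chi_n\,(1/\chi)_{-n},
\label{Ainf}
\end{equation}
where the subscripts denote Fourier coefficients in $\tau$.

Four consequences deserve mention.

First, $A_\Lambda>0$ for every nonconstant driving. Indeed, $\chi$ is analytic in $T$ and satisfies $\chi\ge T/\sup V''$ by the Cram\'er-Rao inequality, so it is constant on no interval. The exponent is therefore exactly $3/2$.

Second, the interaction enters only through $\chi(T)$. No Green-Kubo coefficient appears, and neither do barrier-crossing times when $V$ has several wells.

Third, $A_\infty$ is nonlocal in time and, unlike a thermodynamic metric, distinguishes a protocol from its time reversal. For example, take $U=0$ and $T=T_0(1+a\cos\theta\pm a'\sin2\theta)$. The two values of Eq.~(\ref{Ainf}) then differ by $(\sqrt2-1)\sqrt{\gamma/k}\,a^2a'/8$ at third order.

Fourth, a periodic force $f^{ext}(t)$ common to all particles is included at no cost. It shifts every velocity by the periodic solution of $\dot u=-\gamma u+f^{ext}$ and leaves the bonds unchanged. It thus adds exactly $N\gamma\,\overline{u^2/T}$ to $\oP$.

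\subsection{Bilinear form and Onsager coefficient}

For $T=T_0+a\cos\theta$ with small $a$, Eqs.~(\ref{Sq}) and (\ref{sigma}) give, to second order,
\[
\sigma(q)=\frac{a^2}4\Big(\frac{d\ln\chi}{dT}\Big)^2\mathrm{Re}\,\frac1{2Kq^2/\gamma+i}.
\]
The sum over $q$ follows from the partial fractions of $\coth$. The leading entropy production takes the form $\mathcal Ja$, with flux $\mathcal J=N\omega^{3/2}\mathcal La$ and
\begin{equation}
\mathcal L=\frac1{16}\Big(\frac{d\ln\chi}{dT}\Big)^2\sqrt{\frac\gamma K}\;\frac{\sinh y-\sin y}{\cosh y-\cos y},\qquad y=\frac\Lambda2\sqrt{\frac\gamma K},
\label{ons}
\end{equation}
all evaluated at $T_0$. For small $\Lambda$ the last factor behaves as $y/3$, which restores a dependence $N^2\omega^2$. For $\Lambda=\infty$ it equals one. Harmonic bonds have $\chi=T/k$, and Eq.~(\ref{ons}) then agrees with the independent result (\ref{harm32}).

\section{The limit of long anharmonic chains}\label{proof}

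We now prove Eq.~(\ref{main}). Put $\ell=\omega^{-1/2}$ and $\beta=1/T$. We write $\av G=\overline{\langle G\rangle}$ and $\|G\|^2=\av{|G|^2}$. Probabilities refer to this average, under which $\theta$ is uniform.

Constants, including those in $O(\cdot)$ and $\lesssim$, may depend on $V$, $\gamma$, $T(\cdot)$, $\Lambda$ and fixed test functions. They do not depend on $N$, $\omega$, block lengths or truncation levels. The letter $b$ denotes a smooth periodic function of $\theta$.

\subsection{Balance equations}

By uniqueness, the periodic state is translation invariant. Hence $\langle r_i\rangle=0$, and $\varepsilon=\|s_j\|$ does not depend on $j$. By Eq.~(\ref{piphi}),
\begin{equation}
\varepsilon^2\lesssim\oP/N .
\label{eps}
\end{equation}
Integration by parts gives
\begin{equation}
\langle v_jG\rangle=\langle s_jG\rangle+T\langle\partial G/\partial v_j\rangle .
\label{ibp}
\end{equation}

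Define
\[
\xi(r)=V'(r)-p,\qquad \partial_i=\partial/\partial r_i,\qquad D_i=\xi(r_i)-T\partial_i ,
\]
so that $D_j-D_{j-1}=F_j+T\,\partial/\partial x_j$. Let $H(r,\theta)$ be smooth, periodic in $\theta$ and Lipschitz in $r$, with total time derivative $\dot H$. Periodicity of $\langle v_jH\rangle$ gives $\av{F_jH-\gamma v_jH+v_j\dot H}=0$. Since $\partial\dot H/\partial v_j=\partial H/\partial x_j$, Eq.~(\ref{ibp}) turns this into
\begin{equation}
\av{(D_j-D_{j-1})H}=\av{s_j(\gamma H-\dot H)} .
\label{key}
\end{equation}
The left side would vanish in equilibrium, and the right side is controlled by $\varepsilon$.

Next comes the virial identity. Let $v_c$ be the velocity of the center of mass, and let $y_j$ be the displacements relative to the center of mass. Energy balance gives $\av{v_j^2}=\overline T$, and the closed Langevin equation for $v_c$ gives $\av{v_c^2}=\overline T/N$. The average of $\sum_j(v_jy_j+\gamma y_j^2/2)$ is periodic, and its time derivative is $\langle\sum_j(v_j-v_c)^2-\sum_jr_j\xi(r_j)\rangle$. Therefore
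\begin{equation}
\av{r_1\xi(r_1)}=\overline T\,(1-1/N).
\label{virial}
\end{equation}
As $r\xi\ge kr^2/2-C$, both $\|r_1\|$ and $\|v_1\|$ are bounded.

Finally, the energy $e=v_1^2/2+V(r_1)$ obeys $d\langle e\rangle/dt=\gamma(T-\langle v_1^2\rangle)$. Thus $\oP/N=\omega\av{e\,\partial_\theta\beta}$, and also
\[
\av{(v_1^2-T)\partial_\theta\beta}=(\omega/\gamma)\av{e\,\partial_\theta^2\beta}=O(\omega).
\]
A function of $T$ multiplied by $\partial_\theta\beta$ has zero period average, so
\begin{equation}
\oP/N=\omega\av{[V(r_1)-\nu(V)]\,\partial_\theta\beta}+O(\omega^2).
\label{energy}
\end{equation}

\subsection{Block averages}

Let $\cB$ be the class of smooth functions $g(r,\theta)$ of one bond that are periodic in $\theta$ and bounded together with all their derivatives. Let $\cC$ consist of the functions $b(\theta)r+g$ with $g\in\cB$. A function is \emph{centered} if $\nu(g)=0$ for all $\theta$. Both $r$ and $\xi$ are centered members of $\cC$. Writing $Dh=\xi h-Th'$, we have
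\begin{equation}
\nu(fDh)=T\nu(f'h).
\label{adj}
\end{equation}

Appendix~\ref{appB} establishes three facts. Each centered $g\in\cC$ equals $D(Rg)$ for some $Rg\in\cB$. The function $Rr$ is bounded below by a positive constant. Lastly, there is a centered $h_V\in\cC$ such that
\begin{equation}
Dh_V=V-\nu(V)-c_V(\theta)r,\qquad K^2\nu(Rh_V)=\frac12\frac{d(1/\chi)}{d\beta}.
\label{hV}
\end{equation}
Note also that $\nu(Rr)=1/K$, by Eq.~(\ref{adj}).

Take a block of bonds $1,\dots,m$, with $m$ large and $m\le\min(\ell,N/2)$. For numbers $u_i$ write $g[u]=\sum_iu_ig(r_i)$. We call $u$ a \emph{weight} if it is supported in the block and $|u_i|\lesssim1/m$. Fix a smooth $\varphi\ge0$, supported in $(0,1)$, with $\int\varphi=1$. Set
\[
w_i=\frac{\varphi(i/m)}{\sum_j\varphi(j/m)},\qquad \mu=\sum_iw_i^2,\qquad \rho=r[w],\qquad\eta=\xi[w],
\]
and define the error scales
\[
X=\|\eta\|+m^{-1/2}+m\varepsilon,\qquad E=m\varepsilon X+X/m .
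\]
Put $z_0=1+2\sup|U'-p|$. Let $\Theta$ be any smooth function with $|\Theta(z)|\le\min(|z|,2z_0)$ and $|\Theta'|\le1$. Appendix~\ref{appC} derives from Eq.~(\ref{key}) that, for centered $f,g\in\cC$ and any weight $u$,
\begin{align}
\|g[u]\|&\lesssim X,\label{E1}\\
\av{b\,Dg(r_1)}&=\av{b\,\{g[w]\eta-\mu\,\nu(g\xi)\}}+O(E),\label{E2}\\
\av{b\,\Theta(f[w])\{g[w]-(Rg)[w]\,\eta\}}&=\mu\av{b\,\Theta'(f[w])\{\nu(fg)-\nu(Rg)\nu(f\xi)\}}+O(E).\label{E3}
\end{align}

These estimates control large values of $\eta$. Fix a smooth odd function $\Theta_1$ that is concave for $z\ge0$, equal to $z$ on $[0,1]$ and constant for $z\ge2$. Put $\Theta_\lambda(z)=\lambda\Theta_1(z/\lambda)$ and $\Theta_0=0$. For $0\le\lambda\le z_0$ define
\[
\Xi_\lambda=\eta-\Theta_\lambda(\eta),\qquad\Delta_\lambda=\av{\eta\,\Xi_\lambda}\ge0,\qquad E_\lambda=E+m^{-1}\mathrm{Prob}(|\eta|\ge\lambda).
\]
Then, for some $c>0$ and every centered $g\in\cC$,
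\begin{equation}
\av{\rho\,\Xi_\lambda}\ge c\Delta_\lambda-CE_\lambda,\qquad
|\av{b\,g[w]\,\Xi_\lambda}|\lesssim\Delta_\lambda+E_\lambda .
\label{tail}
\end{equation}

To see this, split $\Xi_\lambda$ into $\eta-\Theta_{z_0}(\eta)$ and $\Theta_{z_0}(\eta)-\Theta_\lambda(\eta)$. Both parts have the sign of $\eta$. The first vanishes unless $|\eta|\ge z_0$. In that region the relation $\eta=k\rho+(U'-p)[w]$ gives $\rho\eta\ge\eta^2/2k$ and $|g[w]|\lesssim|\eta|$ pointwise.

For the second part, use Eq.~(\ref{E3}) with $f=\xi$ and $\Theta=\Theta_{z_0}-\Theta_\lambda$, whose derivative vanishes for $|z|<\lambda$. This replaces $g[w]$ by $(Rg)[w]\eta$ at a cost $O(E_\lambda)$. The factor $(Rg)[w]$ is bounded, and it has a positive lower bound when $g=r$. This proves Eq.~(\ref{tail}).

\subsection{Upper bound on the entropy production}

Since $Dr=r\xi-T$, Eqs.~(\ref{virial}) and (\ref{E2}) give
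\begin{equation}
\av{\rho\eta}=\overline T\,(\mu-1/N)+O(E).
\label{vir2}
\end{equation}
Combining this with Eq.~(\ref{tail}) at $\lambda=0$, we get $\|\eta\|^2\lesssim1/m+E$. Consequently $X^2\lesssim(m^{-1/2}+m\varepsilon)X$, that is,
\begin{equation}
X\lesssim m^{-1/2}+m\varepsilon .
\label{Xb}
\end{equation}

Because $\langle r_1\rangle=0$, Eqs.~(\ref{energy}), (\ref{hV}) and (\ref{E2}) yield
\begin{equation}
\oP/N=\omega\av{\{h_V[w]\eta-\mu\,\nu(h_V\xi)\}\,\partial_\theta\beta}+O(\omega E+\omega^2).
\label{en2}
\end{equation}
By Eq.~(\ref{E1}), the right side is $O(\omega X^2)$. With Eqs.~(\ref{eps}) and (\ref{Xb}) this gives
\[
\varepsilon^2\lesssim\oP/N\lesssim\omega\,(1/m+m^2\varepsilon^2).
\]
Choose $m=\lfloor c_0\ell\rfloor$, with $c_0$ so small that the last term can be absorbed on the left. We conclude that
\begin{equation}
\oP\lesssim N\omega^{3/2},\qquad\varepsilon\lesssim\ell^{-3/2},\qquad X\lesssim m^{-1/2}.
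\label{upper}
\end{equation}
By Eq.~(\ref{Xb}), the last bound holds for every admissible block length $m$.

\subsection{Evaluation of the limit}

Take any subsequence along which $\oP/(N\omega^{3/2})$ converges, and call its limit $A$. Fix $0<\delta<\min(1,\Lambda/2)$ and let $m=\lfloor\delta\ell\rfloor$. Then
\[
\ell X^2\lesssim1/\delta,\qquad\limsup\ell E\lesssim\sqrt\delta,\qquad\ell\mu\to\mu_\delta=\delta^{-1}\!\int\varphi^2 .
\]
Pass to a further subsequence along which two things hold. The number $\ell\|\eta\|^2$ converges. The variables $\theta$ and $\sqrt\ell\,g[w]$, for $g=r,\xi,h_V$, converge jointly in law to $\theta$ and $\hat g$.

The limits have finite second moments. Denoting their expectation by $\EE$, define
\[
\Delta=\lim\ell\|\eta\|^2-\EE\hat\xi^2\ge0,\qquad
Q_b(f,g)=\EE(b\hat f\hat g)-\mu_\delta\,\overline{b\,\nu(fg)} .
\]
Here $\Delta$ is the variance carried by rare large fluctuations, and $Q_b$ is the covariance in excess of equilibrium.

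Set $\lambda=n/\sqrt\ell$, let $\omega\to0$, and then let $n\to\infty$. In this double limit,
\[
\ell\av{b\,\Theta_\lambda(f[w])\,g[w]}\to\EE(b\hat f\hat g),\qquad\ell\Delta_\lambda\to\Delta .
\]
The reason is that, for fixed $n$, $\sqrt\ell\,\Theta_\lambda$ is bounded and $\sqrt\ell\,g[w]$ is bounded in mean square. Chebyshev's inequality gives $\mathrm{Prob}(|f[w]|\ge\lambda)\lesssim1/(\delta n^2)$. Hence $\limsup\ell E_\lambda\lesssim\sqrt\delta$, and $\Theta_\lambda'$ may be replaced by $1$ in Eq.~(\ref{E3}). By Eq.~(\ref{E1}), replacing $(Rg)[w]$ by $\nu(Rg)$ there costs $O(\lambda X^2)=o(1/\ell)$.

Multiplied by $\ell$, Eq.~(\ref{E3}) therefore becomes
\[
Q_b(f,g)=Q_{b\,\nu(Rg)}(f,\xi)+O(\sqrt\delta).
\]
Apply this to the pair $(\xi,g)$, and then to the pairs $(\xi,r)$ and $(r,r)$. Using $\nu(Rr)=1/K$ and the symmetry of $Q_b$, we find
\begin{equation}
Q_b(g,\xi)=Q_{bK^2\nu(Rg)}(r,r)+O(\sqrt\delta),\qquad g=r,\;h_V .
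\label{rank}
\end{equation}

Now write $\eta=\Theta_\lambda(\eta)+\Xi_\lambda$ in Eqs.~(\ref{vir2}) and (\ref{en2}), and take the same double limit. With Eqs.~(\ref{tail}), (\ref{rank}) and (\ref{hV}), and with $M(\theta)=\EE(\hat r^2|\theta)$, we obtain
\begin{align}
\overline{KM}+c\Delta&\le\overline T\,(\mu_\delta-1/\Lambda)+C\sqrt\delta,\label{budget}\\
A&=\tfrac12\,\overline{M\,\partial_\theta(1/\chi)}+O(\Delta+\sqrt\delta).\label{Aeq}
\end{align}
In the second line we used $\overline{\chi\,\partial_\theta(1/\chi)}=0$.

The remaining ingredient is that the noise creates at least the Gaussian fluctuations. Let $\tilde\varphi(q)=\int\varphi(x)e^{-iqx}dx$. Appendix~\ref{appD} proves that, for almost every $\theta$,
\begin{equation}
M(\theta)\ge M_\delta(\theta)\equiv\int_\Lambda|\tilde\varphi(\delta q)|^2S_q(\theta).
\label{lower}
\end{equation}
Averaging Eq.~(\ref{Sq}) gives $\overline{KS_q}=\overline T$, and Parseval's identity gives $\int_\Lambda|\tilde\varphi(\delta q)|^2=\mu_\delta-1/\Lambda$. So $\overline{KM_\delta}$ equals the first term on the right of Eq.~(\ref{budget}), and that inequality reads
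\[
\overline{K(M-M_\delta)}+c\Delta\le C\sqrt\delta .
\]
Both terms on the left are nonnegative, so each is $O(\sqrt\delta)$. Equation~(\ref{Aeq}) then gives
\[
A=\int_\Lambda|\tilde\varphi(\delta q)|^2\sigma(q)+O(\sqrt\delta).
\]
Letting $\delta\to0$, dominated convergence shows that $A=A_\Lambda$. The sequence $\oP/(N\omega^{3/2})$ is bounded by Eq.~(\ref{upper}) and has no other limit point. This proves Eq.~(\ref{main}).

\section{Conclusions}\label{conc}

The leading entropy production of a long anharmonic ring under a slow temperature cycle has been obtained exactly, for any amplitude and shape of the cycle. It scales as $N\omega^{3/2}$, and its coefficient is fixed by the friction and the equilibrium variance of a bond. The Onsager coefficient (\ref{ons}) interpolates between this law and the $\omega^2$ behavior of short rings.

The argument gives no rate of convergence. It also needs a bounded anharmonic force, so a quartic potential is covered only after modification at large stretch. Removing this restriction, and allowing pinning or nonuniform temperatures in the anharmonic case, remain open.

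\appendix

\section{The periodic state for fixed $N$ and $\omega$}\label{appA}

On the hyperplane $\sum r_i=0$, the drift is the sum of a stable linear part and a bounded force on the velocities. By variation of constants, the state after one period is the sum of three terms: a linear contraction of the initial state (in a suitable norm), a Gaussian vector and a bounded vector. The norm is thus a Lyapunov function.

The linear system is controllable by the noise, so its transition law is a nondegenerate Gaussian. By Girsanov's formula, the true transition law has a density with respect to this Gaussian whose positive and negative moments are bounded uniformly in the starting point. Transition laws issued from a bounded set therefore overlap uniformly. Harris' theorem \cite{hms} states that these two properties imply a unique, attracting invariant law for the one-period map.

The same representations give Gaussian tails and finite entropy, and the density is smooth by hypoellipticity. The standard balance (\ref{bal}), (\ref{piphi}) then applies, and in particular $\varepsilon<\infty$.

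\section{Obtaining the single-bond functions $Rg$ and $h_V$}\label{appB}

For centered $g$, the equation $Dh=g$ is solved by
\[
(Rg)(r)=\frac1T\int_0^\infty g(r+y)\exp\Big[-\frac1T\int_0^y\xi(r+y')\,dy'\Big]dy .
\]
Let $r\ge0$. Since $\xi=kr+O(1)$, the exponential lies between the two functions $\exp\{-[k(ry+y^2/2)\pm Cy]/T\}$. Its $n$th moment in $y$ is thus of exact order $(1+r)^{-n-1}$. Every derivative of the exponent in $r$ or $\theta$ is $O\big(y(1+r)+y^2\big)$.

It follows that $Rg$ and all its derivatives are bounded whenever $g$ and all its derivatives are $O(1+|r|)$. It also follows that $Rr\ge c>0$. For $r\le0$, centering allows the integral to be taken toward $-\infty$, and the same bounds hold.

The function $g_V=V-r\xi/2=U-r(U'-p)/2$ has the required growth. Put
\[
h_V=r/2+R[g_V-\nu(g_V)]-c_VRr ,
\]
with $c_V$ chosen so that $\nu(h_V)=0$. Since $Dr=r\xi-T$ and $\nu(r\xi)=T$, the first relation in Eq.~(\ref{hV}) holds.

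The $\beta$-derivative of the logarithm of the density of $\nu$ has the form $-[V-\nu(V)-c'r]$. It is orthogonal to $r$, because $\nu(r)$ stays zero. By Eq.~(\ref{adj}), $Dh_V$ is also orthogonal to $r$, so $c'=c_V$. Using Eq.~(\ref{adj}) twice,
\[
d\chi/d\beta=-\nu(r^2Dh_V)=-2T\nu(rh_V)=-2T^2\nu(Rh_V),
\]
which is the second relation.

\section{Obtaining the block estimates}\label{appC}

Call $H(r,\theta)$ \emph{regular} if it depends only on the bonds of the block, with $|\partial_iH|\lesssim1/m$ and $\|\partial_\theta H\|\lesssim1$. Then $\dot H=\omega\partial_\theta H+Z$, where $Z=\sum_jv_j\,\partial H/\partial x_j$ has at most $m+1$ terms. Equation~(\ref{ibp}) gives
\[
\|Z\|^2=\sum_j\av{Zs_j\,\partial H/\partial x_j}+\sum_j\av{T(\partial H/\partial x_j)^2}\lesssim\varepsilon\|Z\|+1/m .
\]
A regular function therefore satisfies
\begin{equation}
\|\dot H\|\lesssim m^{-1/2}+\varepsilon .
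\label{reg}
\end{equation}

Let $h\in\cC$, let $u$ be a weight, and let $G(r,\theta)$ be smooth and periodic in $\theta$. Write $uw$ for the products $u_iw_i$. Direct expansion gives
\begin{align}
\mathcal I&\equiv\sum_{i,j}u_iw_j(D_i-D_j)\big(Gh(r_i)\big)\nonumber\\
&=G\,\{(Dh)[u]-h[u]\eta\}+TG\,h'[uw]-T\sum_{i,j}u_iw_jh(r_i)(\partial_i-\partial_j)G .
\label{I}
\end{align}
On the other hand, telescoping $D_i-D_j$ gives $\mathcal I=\sum_{l=2}^m(D_l-D_{l-1})H_l$, where
\[
H_l=G\,h[u^l],\qquad u^l_i=u_i\Big(\mathbf 1_{l\le i}-\sum_{j\ge l}w_j\Big).
\]
Each $u^l$ is again a weight. In all the cases below $H_l$ is Lipschitz in $r$, so Eq.~(\ref{key}) yields
\begin{equation}
|\av{\mathcal I}|\le m\varepsilon\max_l\big(\gamma\|H_l\|+\|\dot H_l\|\big).
\label{Ib}
\end{equation}

\emph{Equation (\ref{E1}).} Take $G=g[u]$ and $h=Rg$, where either $g\in\cB$ is centered, or $g=\xi$ and $h=1$. In both cases $H_l$ is regular, $|H_l|\lesssim|G|$, and the last two terms of Eq.~(\ref{I}) are $O(1/m)$. Thus
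\[
\|G\|^2\lesssim\|G\|\,\|\eta\|+1/m+m\varepsilon(\|G\|+m^{-1/2}+\varepsilon)\lesssim X\|G\|+X^2,
\]
and $\|G\|\lesssim X$. Every centered member of $\cC$ is the sum of $b(\theta)\xi$ and a centered member of $\cB$, so Eq.~(\ref{E1}) follows.

Since $mw^2$ is a weight, we also have, for every $g\in\cB$,
\begin{equation}
\|g[w^2]-\mu\,\nu(g)\|\lesssim X/m .
\label{w2}
\end{equation}

\emph{Equation (\ref{E2}).} Take $G=b$, $h=g$ and $u=w$. The functions $H_l$ are regular, and $\|H_l\|\lesssim X$ by Eq.~(\ref{E1}). Hence $\av{\mathcal I}=O(m\varepsilon X)$. Translation invariance gives $\av{b(Dg)[w]}=\av{b\,Dg(r_1)}$. Finally, Eqs.~(\ref{w2}) and (\ref{adj}) replace $Tg'[w^2]$ by $\mu\,\nu(g\xi)$.

\emph{Equation (\ref{E3}).} Take $G=b\,\Theta(f[w])$, $h=Rg$ and $u=w$. Both $G$ and $h$ are bounded, so $H_l$ is regular, uniformly in $\Theta$. Also $\|H_l\|\lesssim\|G\|\lesssim X$, and again $\av{\mathcal I}=O(m\varepsilon X)$. The term $TGh'[w^2]$ in Eq.~(\ref{I}) has average $O(X/m)$. The last term equals
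\[
-bT\,\Theta'(f[w])\,\{(hf')[w^2]-h[w]\,f'[w^2]\}.
\]
By Eqs.~(\ref{E1}) and (\ref{w2}), the braces equal $\mu\{\nu(hf')-\nu(h)\nu(f')\}$ up to $O(X/m)$ in norm. It remains to use $T\nu(hf')=\nu(fg)$ and $T\nu(f')=\nu(f\xi)$.

\section{Obtaining the lower bound on the fluctuations}\label{appD}

Here $m=\lfloor\delta\ell\rfloor$, and constants may also depend on $\delta$ and on fixed numbers $\alpha,y_0>0$. We regard periodic functions of $\theta$ as functions of the clock $\tau$, so that $\gamma\partial_\theta=K\partial_\tau$. Let $\nabla$ and $\nabla^2$ be the lattice gradient and Laplacian.

For $0\le y\le y_0$, let $\psi(y)=e^{\ell^2y\nabla^2}w$. This is a convex combination of translates of $w$, with coefficients independent of $\theta$. In particular,
\[
\sum_i|\nabla\psi_i|\lesssim\ell^{-1},\qquad\max_i|\nabla\psi_i|\lesssim\ell^{-2}.
\]
Write $|\nabla\psi|^2=\sum_i(\nabla\psi_i)^2$. For $b\ge0$ define
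\begin{align*}
\Sigma(\tau,y)&=2\ell^3\int_0^y\chi(\tau+y-y')\,|\nabla\psi(y')|^2\,dy',\\
G_y&=b(\tau+y)\exp\big\{i\alpha\sqrt\ell\;r[\psi(y)]-\alpha^2\Sigma(\tau,y)/2\big\}.
\end{align*}
The function $G_y$ is bounded and periodic in $\theta$. The bounds on $\nabla\psi$ and on $\|v_j\|$ give $\|\dot G_y\|\lesssim\ell^{-1/2}$.

Put $H_j=\partial G_y/\partial x_j=i\alpha\sqrt\ell\,(\psi_{j-1}-\psi_j)G_y$ and $\mathcal AG_y=\sum_j(D_j-D_{j-1})H_j$. Periodicity and Eq.~(\ref{ibp}) give $\omega\av{\partial_\theta G_y}+\sum_j\av{s_jH_j}=0$. Together with Eq.~(\ref{key}), this yields
\[
\av{K\partial_\tau G_y+\ell^2\mathcal AG_y}=-\ell^2\sum_j\av{s_j\dot H_j}=O(\ell^{-1/2}),
\]
because $\sum_j\|\dot H_j\|\lesssim1/\ell$ and $\varepsilon\lesssim\ell^{-3/2}$.

Direct differentiation gives
\begin{align*}
(\partial_\tau-\partial_y)G_y&=G_y\big\{-i\alpha\ell^{5/2}r[\nabla^2\psi]+\alpha^2\ell^3\chi|\nabla\psi|^2\big\},\\
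\ell^2\mathcal AG_y&=G_y\big\{i\alpha\ell^{5/2}\xi[\nabla^2\psi]-\alpha^2\ell^3T|\nabla\psi|^2\big\}.
\end{align*}
Since $K\chi=T$, we obtain, with $f=\xi-Kr$,
\begin{equation}
\frac d{dy}\av{KG_y}=-i\alpha\ell^{5/2}\av{G_y\,f[\nabla^2\psi]}+O(\ell^{-1/2}).
\label{dy}
\end{equation}

We show that the first term is small as well. The vector $\nabla^2\psi$ is a convex combination of translates of $\nabla^2w$, which has $O(\ell)$ nonzero entries, each of size $O(\ell^{-3})$. Cut each translate into $O(\ell/m')$ blocks of length $m'=\lfloor\ell^{3/4}\rfloor$. The term is then bounded by $C\sqrt\ell\,\max|\av{G_yf[u]}|$, where $u$ ranges over weights on such blocks.

Apply Eqs.~(\ref{I}) and (\ref{Ib}) on one of these blocks, with $h=Rf$, and let $w$ and $\eta$ refer to that block. This $h$ is centered, because $T\nu(Rf)=\nu(rf)=T-K\chi=0$. The terms are bounded as follows.
\begin{itemize}
\item By Eqs.~(\ref{E1}) and (\ref{upper}), $|\av{G_yh[u]\eta}|\lesssim1/m'$.
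\item The term containing $h'[uw]$ is $O(1/m')$.
\item Within the block, $|(\partial_i-\partial_j)G_y|\lesssim m'\ell^{-3/2}$.
\item By Eq.~(\ref{reg}) and the bound on $\dot G_y$, the right side of Eq.~(\ref{Ib}) is $O(m'\varepsilon)$.
\end{itemize}
All four are $O(\ell^{-3/4})$. The right side of Eq.~(\ref{dy}) is therefore $O(\ell^{-1/4})$.

Integrate Eq.~(\ref{dy}) from $0$ to $y_0$, and bound $\mathrm{Re}\,G_{y_0}$ by $|G_{y_0}|$. A period average weighted by $K$ is invariant under shifts of $\tau$, so
\[
\av{Kb\cos(\alpha\sqrt\ell\,\rho)}\le\overline{Kb\,e^{-\alpha^2\Sigma(\tau-y_0,y_0)/2}}+o(1).
\]
Expand $\psi$ in the modes of the ring, with wave numbers $q/\ell$. The Fourier transform of $w$ tends to $\tilde\varphi(\delta q)$, and the eigenvalue of $-\ell^2\nabla^2$ tends to $q^2$, both locally uniformly in $q$. Since all modes contribute positively,
\[
\liminf\Sigma(\tau-y_0,y_0)\ge\int_\Lambda|\tilde\varphi(\delta q)|^2\int_0^{y_0}2q^2e^{-2q^2y}\chi(\tau-y)\,dy .
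\]
By Eq.~(\ref{Sint}), the right side increases to $M_\delta$ as $y_0\to\infty$. Hence
\[
\EE[Kb\,(1-\cos\alpha\hat r)]\ge\overline{Kb\,(1-e^{-\alpha^2M_\delta/2})}.
\]
Use $1-\cos z\le z^2/2$, divide by $\alpha^2/2$ and let $\alpha\to0$. The result is $\overline{KbM}\ge\overline{KbM_\delta}$ for every $b\ge0$, which is Eq.~(\ref{lower}).

\end{document}
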